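# A short proof that dg-algebras are enriched over dg-coalgebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Anel and Joyal proved that dg-coalgebras over a field form a closed symmetric monoidal category, over which dg-algebras are enriched, tensored, cotensored and symmetric monoidal. We give a short, complete proof by linear algebra. Both hom objects come from one direct construction. Composition, tensors and cotensors come from one identity.

## 1. The theorem and its earlier proofs

Fix a field $k$. Complexes are $\mathbb Z$-graded and may be unbounded, and $[X,Y]$ is the hom complex. *Algebra* means unital associative dg-algebra, and *coalgebra* means counital coassociative dg-coalgebra. There is no assumption on dimension, conilpotency or characteristic. The categories $\mathsf{Alg}$ and $\mathsf{Coalg}$ carry their usual symmetric monoidal structures, inherited from complexes.

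**Theorem** (the main theorem of Anel and Joyal [AJ]).

1. *The symmetric monoidal category $(\mathsf{Coalg},\otimes,k)$ is closed. We write $\mathrm{HOM}$ for its internal hom.*
2. *For all algebras $A,B$ there is a universal measuring coalgebra $\{A,B\}$. These are the hom objects of a symmetric monoidal $\mathsf{Coalg}$-enriched category whose underlying symmetric monoidal category is $(\mathsf{Alg},\otimes,k)$.*
3. *This enriched category is tensored by the Sweedler product $C\rhd A$, cotensored by the convolution algebra $[C,B]$, and bicomplete. In particular, there are enriched natural isomorphisms of coalgebras*
$$\{C\rhd A,B\}\;\cong\;\mathrm{HOM}(C,\{A,B\})\;\cong\;\{A,[C,B]\}.$$

### Earlier proofs

The main difficulty is the existence of the hom objects. I know of three routes.

* **Cofree coalgebras.** In the ungraded case, Sweedler [Sw] constructs finite duals, then cofree coalgebras, and then $\{A,B\}$ as a sum of subcoalgebras of a cofree coalgebra. A uniform treatment of measurings between algebras and between coalgebras is given in [AGV]. The cofree coalgebra on $V$ can also be built inside $\prod_n V^{\otimes n}$ [BL, Ha, An, GV].
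* **Finite-dimensional coalgebras.** The fundamental theorem of coalgebras says that every coalgebra is a union of finite-dimensional subcoalgebras. Batchelor et al. [B+] use it to construct the hom objects as colimits. They obtain ungraded versions of the enrichment and of the isomorphisms in part 3.
* **Presentability.** Anel and Joyal prove the fundamental theorem for dg-coalgebras, deduce that $\mathsf{Coalg}$ is locally presentable, and apply the adjoint functor theorem. Porst [Po] proved part 1 over a locally presentable base, and Vasilakopoulou [Va] obtained the enrichment in that setting.

The shortest proof of the whole theorem that I know follows the third route and is due to Hyland, López Franco and Vasilakopoulou [HLV], who trace the idea of the enrichment to Wraith. It uses the Makkai–Paré limit theorem for accessible categories, the adjoint functor theorem, the Janelidze–Kelly correspondence between actions and enrichments, and a monoidal refinement of that correspondence.

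### What is new

The contribution is the proof, which has two steps.

* **Lemma 1 imposes the defining equations from the start.** It constructs, in one step, the universal coalgebra subject to any linear conditions on the maps $f^{\otimes n}\Delta^{(n)}$. Both $\mathrm{HOM}$ and $\{-,-\}$ are instances. No cofree coalgebra, finiteness theorem, limit or colimit of coalgebras, presentability result or adjoint functor theorem is needed.
* **Identity (6) replaces the theory of actions.** It describes how the failure to be a measuring behaves under composition. It gives the composition law and the universal properties of both the tensor and the cotensor.

Several ingredients are borrowed. With no conditions imposed, Lemma 1 is essentially the construction of the cofree coalgebra by Großkopf and Vercruysse [GV, Theorem 2.6]. Their flatness hypothesis corresponds to the injectivity of the map $j$ below. Collecting the images of all coalgebras in one ambient object is also a known way to construct final coalgebras of set functors [Go, KL]. The presentation of $C\rhd A$, and the device of checking axioms after projection to $[A,B]$, are from [AJ].

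Beyond the Koszul sign rule, we use only the Yoneda lemma and the basic formalism of enriched categories [Ke].

## 2. The existence lemma

For a complex $V$, let
$$P(V)=\prod_{n\ge0}V^{\otimes n},$$
the product being taken in complexes. For a coalgebra $C$ and a chain map $f:C\to V$, put
$$f_n=f^{\otimes n}\circ\Delta^{(n)}:C\to V^{\otimes n},\qquad \hat f=(f_n)_{n\geq 0}:C\to P(V).$$
Here $\Delta^{(n)}:C\to C^{\otimes n}$ is the iterated coproduct, so $f_0=\varepsilon$, $f_1=f$ and $f_2=(f\otimes f)\Delta$. The coalgebra axioms give
$$f_{p+q}=(f_p\otimes f_q)\circ\Delta\qquad(p,q\ge 0).\tag{1}$$
For every coalgebra map $u:D\to C$ we have
$$\widehat{f\circ u}=\hat f\circ u.\tag{2}$$

**Lemma 1.** *Let $K\subseteq P(V)$ be any subcomplex. Call a chain map $f:C\to V$ from a coalgebra* admissible *if $\hat f(C)\subseteq K$. Put*
$$H=\sum_{(C,f)\ \mathrm{admissible}}\hat f(C)\ \subseteq K,\qquad \pi:H\to V,\quad \pi(x)=x_1.$$
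*Then $H$ has a coalgebra structure such that, for every coalgebra $C$, the map $u\mapsto\pi\circ u$ is a bijection*
$$\mathsf{Coalg}(C,H)\longrightarrow\{\text{admissible maps } C\to V\},$$
*with inverse $f\mapsto\hat f$.*

There is no size problem, since the subcomplexes of $K$ form a set.

*Proof.* Write $P=P(V)$ and $Q=\prod_{p,q\ge0}V^{\otimes p}\otimes V^{\otimes q}$. Consider the chain maps
$$j:P\otimes P\to Q,\quad x\otimes y\mapsto(x_p\otimes y_q)_{p,q},\qquad\quad \delta:P\to Q,\quad x\mapsto(x_{p+q})_{p,q}.$$

The map $j$ is injective. Indeed, suppose that $j(\sum_i x^i\otimes y^i)=0$, with the $y^i$ linearly independent. For any $p$ and any linear form $\varphi$ on $V^{\otimes p}$, every component of $\sum_i\varphi(x^i_p)\,y^i$ vanishes. Hence all $\varphi(x^i_p)$ vanish, and so all $x^i$ vanish.

By (1),
$$\delta\circ\hat f=j\circ(\hat f\otimes\hat f)\circ\Delta.$$
Therefore $\delta(H)\subseteq j(H\otimes H)$, and we can define chain maps
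$$\Delta_H=j^{-1}\circ\delta:H\to H\otimes H,\qquad \varepsilon_H(x)=x_0.$$
For admissible $f$, the map $\hat f:C\to H$ commutes with $\Delta$ and $\varepsilon$ by construction. So the coassociativity and counit laws hold on each $\hat f(C)$, because they hold in $C$. These images span $H$. Thus $H$ is a coalgebra and each such $\hat f$ is a coalgebra map. Clearly $\pi\circ\hat f=f$.

By (2), $\hat\pi\circ\hat f=\hat f$ for every admissible $f$. Hence $\hat\pi:H\to P$ is the inclusion. For any coalgebra map $u:C\to H$, (2) now gives $\widehat{\pi\circ u}=u$. So $\pi\circ u$ is admissible, and the two constructions are mutually inverse. ∎

## 3. Families of maps, and the internal hom

For homogeneous linear maps $x,y$, put $(x\otimes y)(v\otimes w)=(-1)^{|y||v|}x(v)\otimes y(w)$. Composition and tensor product are chain maps between hom complexes. Writing $\alpha,\lambda,\rho,\sigma$ for the associativity, unit and symmetry isomorphisms, we have the usual rules
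$$(zy)x=z(yx),\qquad 1x=x=x1,\tag{R1}$$
$$(y\otimes y')(x\otimes x')=(-1)^{|y'||x|}\,yx\otimes y'x',\qquad 1\otimes1=1,\tag{R2}$$
$$\begin{gathered}\alpha((x\otimes y)\otimes z)=(x\otimes(y\otimes z))\alpha,\qquad \sigma(x\otimes y)=(-1)^{|x||y|}(y\otimes x)\sigma,\\ \lambda(1_k\otimes x)=x\lambda,\qquad\rho(x\otimes1_k)=x\rho.\end{gathered}\tag{R3}$$

For a coalgebra $C$, a *$C$-family from $X$ to $Y$* is a chain map $f:C\to[X,Y]$. A $k$-family is just a chain map $X\to Y$. We identify $k\otimes C=C=C\otimes k$.

Given also a $D$-family $g$ from $Y$ to $Z$ and a $C'$-family $f'$ from $X'$ to $Y'$, define a $(D\otimes C)$-family and a $(C\otimes C')$-family by
$$(g\cdot f)(d\otimes c)=g(d)f(c),\qquad (f\boxtimes f')(c\otimes c')=f(c)\otimes f'(c').$$
The product $g\cdot f$ is bilinear and associative.

Elements of $[X,Y]^{\otimes n}$ act as maps $X^{\otimes n}\to Y^{\otimes n}$, so we may regard $f_n$ as a $C$-family from $X^{\otimes n}$ to $Y^{\otimes n}$. Let $\tau:(X\otimes X')^{\otimes n}\to X^{\otimes n}\otimes X'^{\otimes n}$ be the canonical isomorphism. For $n=0,2$,
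$$(g\cdot f)_n=g_n\cdot f_n,\qquad \tau\cdot(f\boxtimes f')_n=(f_n\boxtimes f'_n)\cdot\tau.\tag{3}$$
For $n=0$, both formulas say that the counit of a tensor product is $\varepsilon\otimes\varepsilon$. For $n=2$, substitute the coproduct of a tensor product,
$$\Delta(d\otimes c)=\sum(-1)^{|d_{(2)}||c_{(1)}|}\,(d_{(1)}\otimes c_{(1)})\otimes(d_{(2)}\otimes c_{(2)}).\tag{4}$$
The first formula then follows term by term from (R2). The second follows from the rule for $\sigma$ in (R3), since $\tau=1\otimes\sigma\otimes1$.

**Proof of part 1.** Let $D,E$ be coalgebras. Chain maps $C\otimes D\to E$ correspond to $C$-families $f$ from $D$ to $E$, by $c\otimes d\mapsto f(c)(d)$. By (4), such a map is a coalgebra map exactly when
$$\Delta_E\cdot f_1=f_2\cdot\Delta_D,\qquad\varepsilon_E\cdot f_1=f_0\cdot\varepsilon_D.$$
This says that $f$ is admissible for the subcomplex
$$K=\{x\in P([D,E]) : \Delta_Ex_1=x_2\Delta_D,\ \ \varepsilon_Ex_1=x_0\varepsilon_D\}.$$
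Lemma 1 gives a coalgebra $\mathrm{HOM}(D,E)$ and a bijection
$$\mathsf{Coalg}(C,\mathrm{HOM}(D,E))\cong\mathsf{Coalg}(C\otimes D,E),$$
natural in $C$. Hence $-\otimes D$ has a right adjoint. ∎

## 4. The symmetric monoidal enrichment

Write $\mu_0:k\to A$ and $\mu_2:A\otimes A\to A$ for the unit and product of any algebra $A$. The *defects* of a $C$-family $f$ from an algebra $A$ to an algebra $B$ are the $C$-families
$$\theta_n(f)=f\cdot\mu_n-\mu_n\cdot f_n\qquad(n=0,2)$$
from $A^{\otimes n}$ to $B$. The family $f$ is a *measuring* if both defects vanish. On elements this is the usual definition:
$$f(c)(1)=\varepsilon(c)1,\qquad f(c)(ab)=\sum(-1)^{|c_{(2)}||a|}f(c_{(1)})(a)\,f(c_{(2)})(b).$$
Let $M_C(A,B)$ be the set of these measurings. Note that $M_k(A,B)=\mathsf{Alg}(A,B)$.

Measurings are the admissible maps for the subcomplex
$$K=\{x\in P([A,B]) : x_1\mu_n=\mu_nx_n\ \text{ for } n=0,2\}.$$
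So Lemma 1 gives a coalgebra $\{A,B\}$ with a universal measuring $\pi:\{A,B\}\to[A,B]$:
$$\mathsf{Coalg}(C,\{A,B\})\xrightarrow{\ \cong\ }M_C(A,B),\qquad u\mapsto\pi\circ u.\tag{5}$$

**Lemma 2.** *If $g$ is a measuring from $B$ to $E$ and $f$ is any family from an algebra $A$ to $B$, then*
$$\theta_n(g\cdot f)=g\cdot\theta_n(f)\qquad(n=0,2).\tag{6}$$
*Measurings are closed under both $\cdot$ and $\boxtimes$.*

*Proof.* By (3) and the hypothesis on $g$,
$$\mu_n\cdot(g\cdot f)_n=\mu_n\cdot g_n\cdot f_n=g\cdot\mu_n\cdot f_n.$$
Subtracting this from $g\cdot f\cdot\mu_n$ gives (6), and hence closure under $\cdot$.

The structure maps of a tensor product of algebras are $(\mu_n\otimes\mu_n)\tau$. If $f$ and $f'$ are measurings, then (R2) and (3) give
$$(f\boxtimes f')\cdot(\mu_n\otimes\mu_n)\tau=(\mu_n\otimes\mu_n)\cdot(f_n\boxtimes f'_n)\cdot\tau=(\mu_n\otimes\mu_n)\tau\cdot(f\boxtimes f')_n.$$
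So $f\boxtimes f'$ is a measuring. ∎

**Proof of part 2.** By Lemma 2 and (5), we have coalgebra maps
$$\widehat{\pi\cdot\pi}:\{B,E\}\otimes\{A,B\}\to\{A,E\},$$
$$\widehat{\pi\boxtimes\pi}:\{A,B\}\otimes\{A',B'\}\to\{A\otimes A',B\otimes B'\}.$$
Take these as the enriched composition and tensor product. Every algebra map $u:A\to B$ gives a coalgebra map $\hat u:k\to\{A,B\}$. Take the maps $\hat1$ as identities and $\hat\alpha,\hat\lambda,\hat\rho,\hat\sigma$ as constraints. By construction, $\pi$ carries all these data to the corresponding data for linear maps.

Now read (R1)–(R3) with $x,y,z,x',y'$ in the hom coalgebras. Then:

* (R1) lists the axioms of an enriched category;
* (R2) says that $\otimes$ is an enriched functor;
* (R3) says that the four constraints are enriched natural transformations.

Each rule equates two coalgebra maps into some $\{A,B\}$, the signs being supplied by the symmetry of $\mathsf{Coalg}$. By (5), it suffices to check it after applying $\pi$. It then becomes the same rule for linear maps, which holds.

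By (5) with $C=k$, the assignment $u\mapsto\hat u$ identifies $\mathsf{Alg}$ with the underlying category. It preserves composition and tensor products, again by applying $\pi$. The remaining axioms are invertibility of the constraints, the pentagon, the triangle, the hexagon and $\sigma^2=1$. These are statements in the underlying category, and they hold in $\mathsf{Alg}$. ∎

## 5. Tensors and cotensors

The convolution algebra $[C,B]$ has unit $\mu_0\varepsilon$ and product $u\star v=\mu_2(u\otimes v)\Delta$. Define a $C$-family from $[C,B]$ to $B$ by
$$\mathrm{ev}(c)(u)=(-1)^{|c||u|}u(c).$$
It is a measuring. Indeed, $\mathrm{ev}(c)(\mu_0\varepsilon)=\varepsilon(c)1$, and both $(\mathrm{ev}\cdot\mu_2)(c)$ and $(\mu_2\cdot\mathrm{ev}_2)(c)$ send $u\otimes v$ to
$$\sum(-1)^{|c||u|+|c_{(2)}||v|}\,u(c_{(1)})\,v(c_{(2)}).$$

Next let $T$ be the tensor algebra on the complex $C\otimes A$, and let $\iota$ be the $C$-family from $A$ to $T$ given by $\iota(c)(a)=c\otimes a$. Its defects $\theta_n(\iota)$ correspond to chain maps $C\otimes A^{\otimes n}\to T$, for $n=0,2$. Their images are subcomplexes, so they generate a dg-ideal $I$. The *Sweedler product* is
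$$C\rhd A=T/I.$$
Let $\eta$ be the $C$-family from $A$ to $C\rhd A$ induced by $\iota$.

**Lemma 3.** *The family $\eta$ is a measuring. For all coalgebras $C,D$ and algebras $A,B$, the following maps are bijections:*

(a) $M_D(A,[C,B])\to M_{C\otimes D}(A,B)$, $\ h\mapsto\mathrm{ev}\cdot h$;

(b) $M_D(C\rhd A,B)\to M_{D\otimes C}(A,B)$, $\ h\mapsto h\cdot\eta$.

*Proof.* (a) For any complex $X$, the map $h\mapsto \mathrm{ev}\cdot h$ is a linear bijection between $D$-families from $X$ to $[C,B]$ and $(C\otimes D)$-families from $X$ to $B$. This is the tensor-hom adjunction, since
$$(\mathrm{ev}\cdot h)(c\otimes d)(x)=(-1)^{|c|(|d|+|x|)}h(d)(x)(c).$$
By (6), $\theta_n(\mathrm{ev}\cdot h)=\mathrm{ev}\cdot\theta_n(h)$. Taking $X=A^{\otimes n}$, we see that $\mathrm{ev}\cdot h$ is a measuring if and only if $h$ is. Taking $X=A$ now gives (a).

(b) The map $u\mapsto u\cdot\iota$ is a bijection between algebra maps $T\to B$ and $C$-families from $A$ to $B$. By (6), $\theta_n(u\cdot\iota)=u\cdot\theta_n(\iota)$. So $u\cdot\iota$ is a measuring if and only if $u(I)=0$. This shows that $\eta$ is a measuring, and proves (b) for $D=k$.

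For general $D$, associativity of $\cdot$ gives a commutative square
$$\begin{array}{ccc}
M_k(C\rhd A,[D,B])&\xrightarrow{\ -\,\cdot\,\eta\ }&M_C(A,[D,B])\\[2pt]
{\scriptstyle\mathrm{ev}\,\cdot\,-}\big\downarrow&&\big\downarrow{\scriptstyle\mathrm{ev}\,\cdot\,-}\\[2pt]
M_D(C\rhd A,B)&\xrightarrow{\ -\,\cdot\,\eta\ }&M_{D\otimes C}(A,B).
\end{array}$$
The vertical maps are bijections by (a), and the top map is a bijection by the case just proved. Hence so is the bottom map. ∎

**Proof of part 3.** Enriched composition with $\hat\eta:C\to\{A,C\rhd A\}$ and with $\widehat{\mathrm{ev}}:C\to\{[C,B],B\}$ gives coalgebra maps
$$\{C\rhd A,B\}\otimes C\to\{A,B\},\qquad C\otimes\{A,[C,B]\}\to\{A,B\}.$$
Transposing them, with the help of the symmetry for the second, gives
$$\Phi:\{C\rhd A,B\}\to\mathrm{HOM}(C,\{A,B\}),\qquad\Psi:\{A,[C,B]\}\to\mathrm{HOM}(C,\{A,B\}).$$
By associativity of composition, $\Phi$ is enriched natural in $B$ and $\Psi$ is enriched natural in $A$.

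Apply $\mathsf{Coalg}(D,-)$. By part 1 and (5), $\Phi$ becomes the map $h\mapsto h\cdot\eta$ of Lemma 3(b). Likewise, after identifying $D\otimes C$ with $C\otimes D$, the map $\Psi$ becomes $h\mapsto\mathrm{ev}\cdot h$, as in Lemma 3(a). These are bijections for every $D$, so $\Phi$ and $\Psi$ are isomorphisms by the Yoneda lemma. Thus $C\rhd A$ is a tensor and $[C,B]$ is a cotensor.

Naturality in the remaining variables is automatic. If an enriched functor is representable for each value of a parameter, then the representing objects form an enriched functor of the parameter in exactly one way that makes the representations natural in it [Ke, §1.10].

Finally, *bicomplete* means, as in [AJ], tensored, cotensored, and having all ordinary small limits and colimits. Limits of algebras are computed on underlying complexes, and colimits by generators and relations. They are also enriched limits and colimits. Indeed, the natural bijections
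$$\mathsf{Alg}(C\rhd A,B)\cong\mathsf{Coalg}(C,\{A,B\})\cong\mathsf{Alg}(A,[C,B])$$
show that $\{A,-\}:\mathsf{Alg}\to\mathsf{Coalg}$ and $\{-,B\}:\mathsf{Alg}^{\mathrm{op}}\to\mathsf{Coalg}$ are right adjoints, so they preserve limits. ∎

## 6. Scope of the argument

**Non-unital and pointed versions.** Delete the index $n=0$ throughout: take $P(V)=\prod_{n\ge1}V^{\otimes n}$ and $p,q\geq1$, omit $\varepsilon$ and $\mu_0$, and use the non-unital tensor algebra. The same proof then gives the theorem for non-unital algebras and non-counital coalgebras. Adjoining a unit or counit identifies these with augmented algebras and coaugmented coalgebras, and turns $\otimes$ into the smash product. This gives the pointed version of the theorem in [AJ].

**The field hypothesis.** It is used only in Lemma 1, to embed $H\otimes H$ in $Q$. The proof therefore covers the Anel–Joyal theorem in full. It does not recover the extension to arbitrary locally presentable bases in [Po, HLV].

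## References

[AGV] A. L. Agore, A. S. Gordienko, J. Vercruysse, *$V$-universal Hopf algebras (co)acting on $\Omega$-algebras*, arXiv:2005.12954.

[AJ] M. Anel, A. Joyal, *Sweedler theory of (co)algebras and the bar-cobar constructions*, arXiv:1309.6952.

[An] M. Anel, *Cofree coalgebras over operads and representative functions*, arXiv:1409.4688.

[B+] M. Batchelor, W. Boulton, D. Chen, J. Rawlinson, M. Warsi, *Generalised homomorphisms, measuring coalgebras and extended symmetries*, arXiv:2105.02527.

[BL] R. E. Block, P. Leroux, *Generalized dual coalgebras of algebras, with applications to cofree coalgebras*, J. Pure Appl. Algebra 36 (1985), 15–21.

[Go] R. Goldblatt, *Final coalgebras and the Hennessy–Milner property*, Ann. Pure Appl. Logic 138 (2006), 77–93.

[GV] P. Großkopf, J. Vercruysse, *Free and co-free constructions for Hopf categories*, arXiv:2305.03120.

[Ha] M. Hazewinkel, *Cofree coalgebras and multivariable recursiveness*, J. Pure Appl. Algebra 183 (2003), 61–103.

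[HLV] M. Hyland, I. López Franco, C. Vasilakopoulou, *Hopf measuring comonoids and enrichment*, Proc. London Math. Soc. 115 (2017); arXiv:1509.07632.

[Ke] G. M. Kelly, *Basic Concepts of Enriched Category Theory*, Cambridge University Press, 1982.

[KL] C. Kupke, R. A. Leal, *Characterising behavioural equivalence: three sides of one coin*, CALCO 2009, Lecture Notes in Computer Science 5728.

[Po] H.-E. Porst, *On categories of monoids, comonoids, and bimonoids*, Quaest. Math. 31 (2008), 127–139.

[Sw] M. E. Sweedler, *Hopf Algebras*, Benjamin, 1969.

[Va] C. Vasilakopoulou, *Enrichment of categories of algebras and modules*, arXiv:1205.6450.
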